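\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Hm}{\mathcal H^1}
\newcommand{\A}{\mathcal A}
\newcommand{\vare}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Arc Length in the Loewner Equation:\\ Rectifiability, Tangents, and a Force Point at the Tip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

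\begin{abstract}
We prove an exact formula for the length of the set traced by a chordal Loewner chain, valid for every continuous driving function. The integrand is obtained from the quadratic term of the $\rho$-Loewner energy by moving the force point to the tip. As a consequence, we give a necessary and sufficient condition for a driving function to generate a rectifiable slit, and we show that arc length and half-plane capacity have the same null sets on such a slit. We also prove a dichotomy for arbitrary Loewner curves. Up to a null set of times, the curve has a tangent at its tip exactly where the driving function is of class $H^{1/2}$ in the sense of Lusin, and on the remaining times capacity is singular with respect to length. Finally, we determine the moduli of continuity of the driving function that guarantee rectifiability.
\end{abstract}

\section{Introduction and main results}
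\subsection{Introduction}
Let $W:[0,T]\to\R$ be continuous with $W_0=0$. For $z$ in the upper half-plane $\H$, consider the chordal Loewner equation
\begin{equation}\label{eq:loewner}
\partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z.
\end{equation}
Let $\tau_z$ be the time at which the solution collides with $W$, with $\tau_z=\infty$ if there is no collision in $[0,T]$. Then $g_t$ maps $H_t=\{z\in\H:\tau_z>t\}$ conformally onto $\H$. We write $f_t(w)=g_t^{-1}(w+W_t)$, and we call
$$\gamma(t)=\lim_{y\to0+}f_t(iy)$$
the tip at time $t$, whenever the limit exists. If it exists for all $t$ and is continuous in $t$, we say that $W$ generates the curve $\gamma$. The domain $H_t$ is then the unbounded component of $\H\setminus\gamma([0,t])$ \cite[Theorem 4.1]{RS05}. If, in addition, $\gamma$ is injective and $\gamma((0,T])\subset\H$, we call $\gamma$ a slit.

A basic problem of the theory is to read off the geometry of $\gamma$ from $W$ (see, e.g., the questions in \cite[Section 1]{STW19}). Marshall and Rohde \cite{MR05} and Lind \cite{L05} proved that $W$ generates a slit if its $1/2$-H\"older norm is less than $4$. For smooth curves, the work of Earle and Epstein \cite{EE01}, Wong \cite{W14}, Lind and Tran \cite{LT16}, and Rohde and Wang \cite{RW21} relates the H\"older class of $\gamma$ to that of $W$.

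Rectifiability lies between these two regimes, and the results known to us give only sufficient conditions. Rohde, Tran, and Zinsmeister \cite{RTZ18} showed that a Dini-type condition on $W$ produces a Lipschitz graph. Shekhar, Tran, and Wang \cite{STW19} obtained $C^1$ curves from a related condition on the total variation. Friz and Shekhar \cite{FS17} proved that $\gamma$ is rectifiable if its Loewner energy $\frac12\int\dot W_t^2dt$ (introduced in \cite{FS17,W19}) is finite. None of these conditions is necessary. For instance, a circular arc tangent to $\R$ has a driving function of order $t^{1/3}$ \cite{PV09}.

For a single conformal map onto a Jordan domain, the corresponding questions have classical answers, see \cite[Chapter 6]{P92}. By the theorem of F.~and M.~Riesz, the boundary is rectifiable if and only if the derivative is in the Hardy space $H^1$, and then harmonic measure and length have the same null sets. For general domains, the theorems of McMillan, Makarov, and Pommerenke split harmonic measure into a part carried by cone points and a part singular to length. In this paper we prove counterparts of these results for the Loewner equation, with capacity time in the role of harmonic measure. We assume nothing about $W$ beyond continuity.

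Our starting point is Krusell's work \cite{K24} on the $\rho$-Loewner energy. With an interior force point $z$, this is the functional
\begin{equation}\label{eq:rhoenergy}
I_{\rho,z}=\frac12\int_0^t\Big(\dot W_s-\rho\Re\frac{1}{W_s-g_s(z)}\Big)^2ds.
\end{equation}
Krusell integrates the terms containing $\rho$ exactly. She then shows that, if a curve of finite energy ends at the force point, these terms leave a finite contribution from the tip, which is a derivative along a hyperbolic geodesic \cite[Section 3 and Theorem 2]{K24}. The coefficient of $\rho^2$ in \eqref{eq:rhoenergy} does not involve $\dot W$, so this contribution can be defined for every continuous $W$. We show that it measures the speed of the tip.

\subsection{Main results}
\paragraph{The tip speed.}
For $z\in\H$ and $t\le\tau_z\wedge T$, let
$$S_t(z)=\int_0^t\Big(\Re\frac{2}{g_s(z)-W_s}\Big)^2ds.$$
Thus $S_t(z)/8$ is the coefficient of $\rho^2$ in \eqref{eq:rhoenergy}.

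\begin{definition}[Tip speed]\label{def:speed}
For $t\in(0,T]$ and $y>0$, set
$$v_y(t)=\frac{2\exp S_t(f_t(iy))}{\Im f_t(iy)},\qquad v(t)=\lim_{y\to0+}v_y(t)\in(0,\infty].$$
\end{definition}

The limit is monotone (Lemma \ref{lemma:tip}). The function $v_y$ is computed from $W$ by solving the non-singular equation \eqref{eq:reverse}, so the definition does not presuppose that there is a curve.

\paragraph{Length formula.}
The set traced by the Loewner chain, and the part of it traced during a Borel set of times $E$, are
$$\Gamma=\H\cap\bigcup_{t\le T}\partial H_t,\qquad \Gamma_E=\{z\in\Gamma:\tau_z\in E\}.$$
If $W$ generates a curve $\gamma$, then $\Gamma=\gamma([0,T])\cap\H$ and $\Gamma_E\subset\gamma(E)$. We denote one-dimensional Hausdorff measure by $\Hm$.

\begin{theorem}[Length formula]\label{thm:length}
For every continuous driving function and all $0\le a<b\le T$,
\begin{equation}\label{eq:length}
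\Hm(\Gamma_{(a,b]})=\int_a^b v(t)\,dt,
\end{equation}
where both sides may be infinite. For almost every $t$ with $v(t)<\infty$, the tip exists, $\tau_{\gamma(t)}=t$, and the force point may be placed at the tip itself:
\begin{equation}\label{eq:attip}
v(t)=\frac{2}{\Im\gamma(t)}\exp\bigg(\int_0^t\Big(\Re\frac{2}{g_s(\gamma(t))-W_s}\Big)^2ds\bigg).
\end{equation}
\end{theorem}

For a slit, $\Gamma_{(a,b]}=\gamma((a,b])$, and $\Hm$ is arc length. This gives a theorem of F.~and M.~Riesz type.

\begin{corollary}\label{cor:riesz}
The capacity parametrization of a rectifiable slit is absolutely continuous, and $|\gamma'(t)|=v(t)>0$ for almost every $t$. In particular, a Borel set $E\subset[0,T]$ has Lebesgue measure zero if and only if $\Hm(\gamma(E))=0$.
\end{corollary}

\paragraph{Rectifiable slits.}
Since Theorem \ref{thm:length} does not assume that a curve exists, it can be used to produce one.

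\begin{theorem}[Characterization]\label{thm:slit}
A continuous driving function generates a rectifiable slit if and only if the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item For all $s\in[0,T)$ and all real $x\neq W_s$, the solution of $\dot x_t=2/(x_t-W_t)$, $x_s=x$, does not collide with $W$ in $[s,T]$.
\item $\displaystyle\sup_{y>0}\int_0^Tv_y(t)\,dt<\infty$.
\end{enumerate}
The supremum in (ii) is then the length of the slit.
\end{theorem}

Condition (i) is familiar from \cite{MR05,L05}. Its role here is to exclude curves of finite length that touch themselves or the real line. Theorems \ref{thm:length} and \ref{thm:slit} are proved in Section \ref{section:length}.

\paragraph{Tangents.}
The set on which $v$ is finite can be described without solving any equation.

\begin{definition}\label{def:A}
A compact set $F\subset[0,T]$ is an $H^{1/2}$-set of $W$ if
$$\int_F\int_F\frac{|W_t-W_s|^2}{|t-s|^2}\,ds\,dt<\infty.$$
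We let $\A$ be a countable union of $H^{1/2}$-sets of maximal Lebesgue measure. It is unique up to a null set.
\end{definition}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
For every continuous driving function, $\A$ and $\{v<\infty\}$ agree up to a null set. If $W$ generates a curve $\gamma$, not necessarily simple, then the following hold as well.
\begin{enumerate}[label=(\alph*)]
\item There is a Borel set $\A_0\subset\A$ of full measure such that $\gamma(\A_0)$ is covered by countably many Lipschitz curves and $\Hm(\gamma(E))=\int_Ev\,dt$ for all Borel sets $E\subset\A_0$. For almost every $t\in\A$, the curve has a tangent at its tip, that is, the limit
$$\lim_{s\to t-}\frac{\gamma(s)-\gamma(t)}{|\gamma(s)-\gamma(t)|}$$
exists.
\item If $B\subset\C$ has $\sigma$-finite $\Hm$-measure, then $\gamma(t)\notin B$ for almost every $t\notin\A$. Moreover, for almost every $t\notin\A$, no arc $\gamma([t-\delta,t])$ is contained in a cone with vertex $\gamma(t)$ and opening less than $\pi$.
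\end{enumerate}
\end{theorem}

For example, $\A$ has full measure whenever $W$ is differentiable almost everywhere, since $W$ is then Lipschitz on compact sets of nearly full measure. Proposition \ref{prop:threesets} gives an equivalent pointwise description of $\A$. Theorem \ref{thm:dichotomy} is proved in Section \ref{section:tangents}.

\paragraph{Explicit bounds.}
Finally, in Section \ref{section:explicit}, we compare $v$ with the Marcinkiewicz-type integral
$$M(t)=\int_0^t\frac{|W_t-W_s|^2}{(t-s)^2}\,ds.$$
Write $\|W\|_{1/2}=\sup_{s\ne t}|W_t-W_s|/|t-s|^{1/2}$.

\begin{theorem}[Explicit bounds]\label{thm:explicit}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\|W\|_{1/2}\le1/2$, then the slit generated by $W$ satisfies
$$\int_0^Te^{M(t)/25}\frac{dt}{\sqrt t}\le\len(\gamma)\le\sqrt2\int_0^Te^{M(t)}\frac{dt}{\sqrt t}.$$
\item Let $\omega:(0,1]\to(0,\infty)$ be non-decreasing, with $h^{-1/4}\omega(h)$ non-increasing. All driving functions on $[0,1]$ with $|W_t-W_s|\le|t-s|^{1/2}\omega(|t-s|)$ generate rectifiable slits if and only if
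$$\int_0^1\omega(h)^2\,\frac{dh}{h}<\infty.$$
\item There is a driving function $W$ with $\|W\|_{1/2}\le 1/2$ whose slit is not rectifiable, although $\vare W$ generates a rectifiable slit for all small $\vare>0$.
\end{enumerate}
\end{theorem}

For comparison with (b), the condition in \cite{RTZ18} corresponds to $\int\omega(h)\,dh/h<\infty$. Part (c) shows that rectifiability is not equivalent to membership of $W$ in any linear space, even among driving functions with $\|W\|_{1/2}\le1/2$. A nonlinear condition such as (ii) is therefore unavoidable.

\begin{remark}
Besides \cite{K24}, we borrow the following ideas. The monotonicity of $v_y$ is the half-plane form of the monotonicity behind Hayman's regularity theorem, see \cite[Chapter 5]{D83}. Following the conformal radii of many points under the forward flow is used by Yuan \cite{Y21} to bound the variation of SLE. The description of capacity increments by Brownian loops is in the spirit of Lawler and Werner \cite{LW04}. Square functions as criteria for tangents, and their exponentials as measures of length, go back to Bishop and Jones \cite{BJ94}.
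\end{remark}

\section{Preliminaries}
Throughout, $C$ denotes a constant that may change from line to line. It is universal unless stated otherwise.

\subsection{The Loewner equation with a force point}
We refer to \cite{La05} for background. For $z\in H_t$, write
$$Z_t(z)=g_t(z)-W_t,\qquad \Upsilon_t(z)=\frac{\Im g_t(z)}{|g_t'(z)|},\qquad P_t(z)=\Im\frac{-1}{Z_t(z)}=\frac{\Im Z_t(z)}{|Z_t(z)|^2}.$$
The conformal radius of $H_t$ at $z$ is $2\Upsilon_t(z)$, so Koebe's theorem gives
\begin{equation}\label{eq:koebe}
\tfrac12\Upsilon_t(z)\le\dist(z,\partial H_t)\le2\Upsilon_t(z).
\end{equation}
By \eqref{eq:loewner}, $\partial_t\log\Im g_t=-2/|Z_t|^2$ and $\partial_t\log|g_t'|=-\Re(2/Z_t^2)$. Subtracting and adding these identities, we obtain
\begin{equation}\label{eq:integrated}
\partial_t\log\Upsilon_t(z)=-4P_t(z)^2,\qquad \Upsilon_t(z)=\frac{(\Im g_t(z))^2}{\Im z}\,e^{S_t(z)}.
\end{equation}
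The second identity is the $\rho^2$-part of the integrated formula in \cite[Section 3]{K24}, see also \cite{FS17}.

Fix $t$ and $y>0$, and place the force point at $z=f_t(iy)$. We follow it backwards in time. For $h\in[0,t]$, let
$$U_h=W_{t-h}-W_t,\qquad \xi_h+iY_h=g_{t-h}(z)-W_t,\qquad X_h=\xi_h-U_h.$$
With $Z=X+iY$, and with primes denoting derivatives in $h$,
\begin{equation}\label{eq:reverse}
\xi'=-\frac{2X}{|Z|^2},\qquad (Y^2)'=\frac{4Y^2}{|Z|^2},\qquad \xi_0=0,\quad Y_0=y.
\end{equation}
In particular, $Y$ is increasing, $Y_h^2\le y^2+4h$, and
$$S_t(z)=\int_0^t(\xi_h')^2dh.$$
The Cauchy--Schwarz inequality and Hardy's inequality therefore give
\begin{equation}\label{eq:hardy}
\xi_h^2\le hS_t(z),\qquad\int_0^t\frac{\xi_h^2}{h^2}\,dh\le4S_t(z).
\end{equation}

The function $z\mapsto\tau_z$ is lower semicontinuous. A point $x\in\H$ belongs to $\Gamma$ if and only if $\tau_x\le T$ and there are rational points $q$ arbitrarily close to $x$ with $\tau_q>\tau_x$. Hence the sets $\Gamma_E$ are Borel.

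\begin{lemma}\label{lemma:hit}
If $x\in\Gamma$, then $\Upsilon_t(x)\to0$ as $t\to\tau_x-$.
\end{lemma}
\begin{proof}
Otherwise, by \eqref{eq:koebe} and monotonicity, some disk centered at $x$ lies in $H_t$ for all $t<\tau_x$. Since $\Im g_t(x)\to0$, Harnack's inequality shows that $\Im g_t\to0$ on the whole disk. The disk is then disjoint from $H_{\tau_x}$, which contradicts $x\in\Gamma$.
\end{proof}

\subsection{Distortion estimates}
Let $f$ be univalent in $\H$. Bieberbach's inequality, transferred to the half-plane, states that
\begin{equation}\label{eq:bieberbach}
\Big|\Im w\,\frac{f''(w)}{f'(w)}-i\Big|\le2.
\end{equation}
Equivalently, the logarithm of $\Upsilon_f(w)=\Im w\,|f'(w)|$ is $2$-Lipschitz with respect to the distance $d_\H$ of the metric $|dw|/\Im w$. Integrating along a geodesic, we get
\begin{equation}\label{eq:twopoint}
\Upsilon_f(w)\le\Upsilon_f(w_0)e^{2d_\H(w,w_0)},\qquad |f(w)-f(w_0)|\le\tfrac12\Upsilon_f(w_0)e^{2d_\H(w,w_0)}.
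\end{equation}

\subsection{Brownian loops}\label{section:loops}
Let $\lambda_z=\int_0^\infty\mathbb P^{z}_u\,\frac{du}{2u}$, where $\mathbb P_u^z$ is the law of a planar Brownian bridge $\ell$ from $z$ to $z$ of duration $u$. For an open set $D\subset\H$, let $G_D$ be the Green's function, with singularity $-\log|z-w|$ and extended by zero. Let $z\in D'\subset D$ with $D'$ open, and let $\sigma$ be the exit time from $D'$ of a Brownian motion $\beta$. Applying the strong Markov property to the killed heat kernels and integrating in time gives
\begin{equation}\label{eq:loops}
\lambda_z(\ell\subset D,\ \ell\not\subset D')=\E^z[G_D(\beta_\sigma,z)].
\end{equation}
The right-hand side is the value of $G_D-G_{D'}$ at $(z,z)$. For simply connected domains, it is the logarithm of the ratio of the conformal radii at $z$.

We also use the Beurling estimate \cite[Section 3.8]{La05} in the following form. If a continuum joins the two boundary circles of $\{r<|w-x|<R\}$, then a Brownian motion started on the outer circle reaches the inner circle before the continuum with probability at most $C(r/R)^{1/2}$.

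\section{Basic properties of the tip speed}
\begin{lemma}\label{lemma:tip}
We have $v_y(t)=2|f_t'(iy)|/y$. This is continuous in $t$ and non-increasing in $y$. If $v(t)<\infty$, then the tip $\gamma(t)$ exists and lies on $\partial H_t$, and for all $z\in H_t$,
\begin{equation}\label{eq:tipkoebe}
\Upsilon_t(z)\le\frac{v(t)}{2P_t(z)^2},\qquad |z-\gamma(t)|\le\frac{v(t)}{4P_t(z)^2}.
\end{equation}
\end{lemma}
\begin{proof}
The formula for $v_y$ is the second identity in \eqref{eq:integrated}, and it shows continuity in $t$. By \eqref{eq:bieberbach},
$$\partial_y\log|f_t'(iy)|=-\Im\frac{f_t''(iy)}{f_t'(iy)}\le\frac1y,$$
which proves monotonicity. If $v(t)<\infty$, then $|f_t'(iy)|\le v(t)y/2$, so $f_t(iy)$ converges, necessarily to a boundary point. Finally, apply \eqref{eq:twopoint} to $f_t$ with $w=Z_t(z)$ and $w_0=iy$. We have $\Upsilon_{f_t}(iy)=y^2v_y(t)/2$, and $ye^{d_\H(w,iy)}\to|w|^2/\Im w=1/P_t(z)$ as $y\to0+$. This gives \eqref{eq:tipkoebe}.
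\end{proof}

Near a tip of finite speed, the domain looks like the complement of a ray.

\begin{lemma}\label{lemma:blowup}
Let $F\subset(0,T]$ be a compact set on which $v$ is finite and continuous. Let $t_n\in F$, $t_n\to t$, and $y_n\to0+$. Then a subsequence of
$$\Phi_n(w)=\frac{f_{t_n}(y_nw)-\gamma(t_n)}{y_n^2}$$
converges locally uniformly in $\H$ to $cw^2$, for some $c\in\C$ with $|c|=v(t)/4$.
\end{lemma}
\begin{proof}
By \eqref{eq:tipkoebe}, $|\Phi_n(w)|\le v(t_n)|w|^4/(4(\Im w)^2)$. Hence a subsequence converges to a holomorphic function $\Phi$ with $\Phi(i\eta)\to0$ as $\eta\to0+$. By Dini's theorem, $v_y\to v$ uniformly on $F$, so
$$|\Phi'(i\eta)|=\lim_n\tfrac12\eta\,v_{\eta y_n}(t_n)=\tfrac12\eta\,v(t),\qquad\eta>0.$$
Thus $\Phi$ is non-constant, hence univalent, and $\eta\,\Phi''(i\eta)/\Phi'(i\eta)$ has imaginary part $-1$. By \eqref{eq:bieberbach} it equals $-i$. Therefore $\Phi''(w)/\Phi'(w)=1/w$ on the imaginary axis, and so in all of $\H$.
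\end{proof}

The next lemma bounds the total effect of the tip on the points far from it.

\begin{lemma}\label{lemma:area}
Suppose $v(t)<\infty$ and $r>0$. Let $x_1,\dots,x_N\in H_t$ be such that the open disks $D_j=B(x_j,\Upsilon_t(x_j)/2)$ are disjoint and lie in $\{|z-\gamma(t)|>r\}$. Then
$$\sum_{j=1}^NP_t(x_j)^2\le\frac{4v(t)}{r}.$$
\end{lemma}
\begin{proof}
The map $\zeta=-1/Z_t$ is conformal from $H_t$ onto $\H$, with $\Im\zeta=P_t$ and $|\zeta'|=P_t/\Upsilon_t$. By \eqref{eq:koebe}, $D_j\subset H_t$. Since $|\zeta'|^2$ is subharmonic, $\zeta(D_j)$ has area at least $\pi P_t(x_j)^2/4$. It is therefore enough to show that
$$\Omega=\zeta(H_t\cap\{|z-\gamma(t)|>r\})$$
has area at most $\pi v(t)/r$.

Let $\chi=1/(\zeta^{-1}-\gamma(t))$, which is univalent in $\H$, and let $\delta^2=v(t)/(4r)$. By \eqref{eq:tipkoebe}, $|\chi(w)|\ge(\Im w)^2/(r\delta^2)$. Hence $\Omega=\{|\chi|<1/r\}$ lies below height $\delta$, and $|\chi|\ge4/r$ at height $2\delta$. Let $J$ be the projection of $\Omega$ onto $\R$. For $x\in J$,
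$$\frac9{r^2}\le\bigg(\int_0^{2\delta}\big(|\chi'|\mathbf 1_{\{|\chi|<4/r\}}\big)(x+iu)\,du\bigg)^2\le2\delta\int_0^{\infty}\big(|\chi'|^2\mathbf 1_{\{|\chi|<4/r\}}\big)(x+iu)\,du.$$
Integrating over $J$ and using univalence, we get $9|J|\le32\pi\delta$. So the area of $\Omega$ is at most $\delta|J|\le8\pi v(t)/(9r)$.
\end{proof}

\section{Times of finite speed}\label{section:finite}
In this section we identify $\{v<\infty\}$ up to a null set, and we compute the length traced during these times.

\subsection{Regular times}
A driving function that moves far away from the force point has little effect on it. To account for this, we use the kernel
$$k(u,h)=\min\Big(\frac{u^2}{h^2},\frac1{u^2}\Big),\qquad u\in\R,\ h>0.$$
For $0<\delta\le t$, and with $U_h=W_{t-h}-W_t$, let
$$\vare_t(\delta)=\int_0^\delta k(U_h,h)\,dh+\sup_{0<h\le\delta}\frac1h\int_0^h\min\Big(1,\frac{U_u^2}{u}\Big)du.$$
We call $t$ regular if $\vare_t(\delta)\to0$ as $\delta\to0+$.

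\begin{lemma}\label{lemma:ode}
Suppose $\vare_t(\delta)\le1/128$. Then, for all $y>0$ and $0<h\le\delta$, the solution of \eqref{eq:reverse} satisfies
\begin{equation}\label{eq:ode}
\xi_h^2\le8\vare_t(h)m_h,\qquad\int_0^h(\xi_u')^2du\le32\vare_t(h),\qquad0\le m_h-Y_h^2\le128\vare_t(h)h,
\end{equation}
where $m_h=y^2+4h$. Moreover, $v(t)$ is bounded by a constant depending only on $\delta$ and $T$.
\end{lemma}
\begin{proof}
Consider the maximal interval $[0,h_1]\subset[0,\delta]$ on which $\xi^2\le m/4$ and $Y^2\ge m/2$. We estimate $(\xi^2/m)'+(\xi')^2/4$ on this interval.

Since $2\xi X=\xi^2+X^2-U^2$, we have $2\xi\xi'\le2(U^2-X^2)/|Z|^2$. Using only $|Z|^2\ge m/2$, we obtain
\begin{equation}\label{eq:lyapunov}
\Big(\frac{\xi^2}{m}\Big)'\le\frac{2(U^2-X^2)}{m|Z|^2}\le\frac{4U^2}{m^2}-\frac{X^2}{|Z|^4}=\frac{4U^2}{m^2}-\frac{(\xi')^2}{4}.
\end{equation}
If $U^2\le m$, then $U^2/m^2\le k(U,h)$. If instead $U^2>m$, then $|X|\ge|U|/2$, so $(\xi')^2\le16/U^2=16k(U,h)$. In this case we use
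$$\Big(\frac{\xi^2}{m}\Big)'=\frac{2\xi\xi'}{m}-\frac{4\xi^2}{m^2}\le\frac{(\xi')^2}{4}.$$
In both cases $(\xi^2/m)'+(\xi')^2/4\le8k(U,h)$. Hence
$$\frac{\xi_h^2}{m_h}+\frac14\int_0^h(\xi'_u)^2du\le8\int_0^hk(U_u,u)\,du,$$
which gives the first two bounds in \eqref{eq:ode}. Next,
$$(m-Y^2)'=\frac{4X^2}{|Z|^2}\le4\min\Big(1,\frac{4\xi^2+4U^2}{m}\Big)\le128\int_0^hk(U_u,u)\,du+4\min\Big(1,\frac{U^2}{h}\Big),$$
and integration gives the third. Thus $\xi^2\le m/16$ and $Y^2\ge3m/4$ on $[0,h_1]$, which forces $h_1=\delta$.

For $h\ge\delta$ we have $Y_h^2\ge3\delta$, and so $(\xi_h')^2\le4/(3\delta)$. Therefore $v_y(t)\le2(3\delta)^{-1/2}\exp(1/4+4T/(3\delta))$ for all $y$.
\end{proof}

\begin{lemma}\label{lemma:regular}
If $t$ is regular, then $v(t)<\infty$, $\gamma(t)\in\Gamma$, $\tau_{\gamma(t)}=t$, and \eqref{eq:attip} holds. Moreover, if $\vare=\vare_t(h)\le1/128$, then, with universal implied constants,
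\begin{equation}\label{eq:asymp}
g_{t-h}(\gamma(t))-W_t=2i\sqrt h\,(1+O(\sqrt\vare)),\qquad\Upsilon_{t-h}(\gamma(t))=2v(t)h\,(1+O(\vare)).
\end{equation}
\end{lemma}
\begin{proof}
By Lemmas \ref{lemma:tip} and \ref{lemma:ode}, $v(t)<\infty$ and $\gamma(t)\in\partial H_t$. For small fixed $h$, \eqref{eq:integrated} and \eqref{eq:ode} give $\Upsilon_{t-h}(f_t(iy))\ge3h/\sqrt{y^2+4t}$. By \eqref{eq:koebe}, the points $f_t(iy)$ stay away from $\partial H_{t-h}$ as $y\to0+$, so $\gamma(t)\in H_{t-h}$. Hence $\tau_{\gamma(t)}=t$ and $\gamma(t)\in\Gamma$.

It also follows that $S_{t-h}(f_t(iy))\to S_{t-h}(\gamma(t))$. By \eqref{eq:ode},
$$0\le S_t(f_t(iy))-S_{t-h}(f_t(iy))\le32\vare_t(h).$$
Letting $y\to0+$ and then $h\to0+$, we find that $S_t(f_t(iy))\to S_t(\gamma(t))$. This is \eqref{eq:attip}. Now \eqref{eq:asymp} follows by letting $y\to0+$ in \eqref{eq:ode} and using the second identity in \eqref{eq:integrated} at time $t-h$.
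\end{proof}

\subsection{Finite speed and $H^{1/2}$-sets}
\begin{proposition}\label{prop:threesets}
The set $\A$, the set of regular times, and the set $\{v<\infty\}$ agree up to null sets.
\end{proposition}
\begin{proof}
Regular times have finite speed by Lemma \ref{lemma:regular}. Two inclusions remain.

\emph{Step 1: almost every point of an $H^{1/2}$-set $F$ is regular.} The function
$$q(t)=\int_F\frac{|W_t-W_s|^2}{|t-s|^2}\,ds$$
is lower semicontinuous by Fatou's lemma. So the sets $F_n=F\cap\{q\le n\}$ are compact, and they cover almost all of $F$. If $t\in F_n$ is a density point of $F$, then
$$\int_0^h\min\Big(1,\frac{U_u^2}{u}\Big)du\le|[t-h,t]\setminus F|+h\int_{F\cap[t-h,t]}\frac{|W_t-W_s|^2}{|t-s|^2}\,ds=o(h).$$
It remains to prove that $\int_0^tk(W_s-W_t,t-s)\,ds<\infty$ for almost every $t\in F_n$. Note that $s$ is not restricted to $F$ here.

The function $\sqrt{k(\cdot,h)}$ is $1/h$-Lipschitz, and $\int_0^\infty k(u,h)\,dh\le2$ for every $u$. Given $s<\max F_n$, let $s^*$ be the first point of $F_n$ in $[s,T]$. For $t\in F_n$ with $t>s^*$,
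$$k(W_s-W_t,t-s)\le2k(W_s-W_{s^*},t-s)+2\frac{|W_{s^*}-W_t|^2}{(t-s^*)^2}.$$
Hence $\int_{F_n\cap(s,T]}k(W_s-W_t,t-s)\,dt\le4+2q(s^*)\le4+2n$. Integrating in $s$ and using Fubini's theorem finishes Step 1.

\emph{Step 2: almost every point of $\{v<\infty\}$ lies in $\A$.} By Lusin's theorem, it suffices to show that every compact set $F\subset(0,T]$ on which $v$ is finite and continuous is an $H^{1/2}$-set. We first claim that, for some $L<\infty$,
\begin{equation}\label{eq:holder}
|W_t-W_s|\le L|t-s|^{1/2},\qquad s,t\in F.
\end{equation}
If not, there are $s_n<t_n$ in $F$ such that $y_n=|W_{t_n}-W_{s_n}|$ satisfies $(t_n-s_n)/y_n^2\to0$. Since $W$ is bounded and uniformly continuous, $t_n-s_n\to0$ and $y_n\to0$. After passing to a subsequence, $s_n$ and $t_n$ converge to some $t\in F$, the sign of $W_{t_n}-W_{s_n}$ is constant, and the maps $\Phi_n$ of Lemma \ref{lemma:blowup} at the times $s_n$ converge to $cw^2$.

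Let $\varphi_n=f_{s_n}^{-1}\circ f_{t_n}$. Along the backward flow from $iy_n$ we have $|Z|\ge y_n$, so
$$|\varphi_n(iy_n)-iy_n-(W_{t_n}-W_{s_n})|\le\frac{2(t_n-s_n)}{y_n},\qquad\big|\log|\varphi_n'(iy_n)|\big|\le\frac{2(t_n-s_n)}{y_n^2}.$$
By the chain rule,
$$v_{y_n}(t_n)=2\big|\Phi_n'(\varphi_n(iy_n)/y_n)\big|\,|\varphi_n'(iy_n)|\to4|c|\,|i\pm1|=\sqrt2\,v(t).$$
But $v_{y_n}(t_n)\to v(t)\in(0,\infty)$ by Dini's theorem. This contradiction proves \eqref{eq:holder}.

Now let $t\in F$ and $y\le1$. By Definition \ref{def:speed}, $S_t(f_t(iy))\le N$, where $N$ depends only on $T$ and $\max_Fv$. Let $E$ be the set of $h\in[y^2,t]$ with $t-h\in F$. For $h\in E$, \eqref{eq:hardy} and \eqref{eq:holder} give $|Z|^2\le2L'h$, where $2L'=(\sqrt N+L)^2+5$. By \eqref{eq:reverse}, $|X_h|\le L'h|\xi_h'|$ on $E$. Since $U=\xi-X$, a second use of \eqref{eq:hardy} yields
\begin{equation}\label{eq:hardyU}
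\int_E\frac{U_h^2}{h^2}\,dh\le(2+L')^2S_t(f_t(iy)).
\end{equation}
The right-hand side is at most $(2+L')^2N$. Letting $y\to0+$ and integrating over $t\in F$, we see that $F$ is an $H^{1/2}$-set.
\end{proof}

\subsection{The tip along good sets}
We call a compact set $F\subset(0,T]$ good if $v$ is finite and continuous on $F$, and $\vare_t(\delta)\to0$ uniformly on $F$ as $\delta\to0+$. Compact subsets and finite unions of good sets are good. By Proposition \ref{prop:threesets} and the theorems of Lusin and Egorov, every Borel subset of $\A$ or of $\{v<\infty\}$ is, up to a null set, an increasing union of good subsets.

\begin{proposition}\label{prop:good}
Let $F$ be a good set. Then $\gamma$ is injective and Lipschitz on $F$, and
\begin{equation}\label{eq:metric}
|\gamma(t)-\gamma(s)|=(1+o(1))\,v(t)\,|t-s|
\end{equation}
uniformly for $s,t\in F$ as $|t-s|\to0$. For every Borel set $E\subset F$, we have $\gamma(E)\subset\Gamma_E$ and $\Hm(\gamma(E))=\int_Ev\,dt$.
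\end{proposition}
\begin{proof}
Injectivity and the inclusion $\gamma(E)\subset\Gamma_E$ follow from Lemma \ref{lemma:regular}. Let $s<t$ be points of $F$ with $h=t-s$ small, and put $\vare=\sup_{u\in F}\vare_u(2h)$. Since $\gamma(s)\in\partial H_s$, \eqref{eq:koebe} and \eqref{eq:asymp} give
$$|\gamma(t)-\gamma(s)|\ge\tfrac12\Upsilon_s(\gamma(t))=v(t)h\,(1+O(\vare)).$$

For the upper bound, the definitions of $\vare_s$ and $\vare_t$ show that
$$\frac1h\int_{s-h}^s\bigg(\min\Big(1,\frac{|W_u-W_s|^2}{h}\Big)+\min\Big(1,\frac{|W_u-W_t|^2}{2h}\Big)\bigg)du\le3\vare.$$
Choosing $u$ at which the integrand is at most $3\vare<1$, we get $|W_t-W_s|\le5\sqrt{\vare h}$. Hence $Z_s(\gamma(t))=2i\sqrt h\,(1+O(\sqrt\vare))$ by \eqref{eq:asymp}. Now \eqref{eq:tipkoebe}, applied at time $s$, gives
$$|\gamma(t)-\gamma(s)|\le\frac{v(s)}{4P_s(\gamma(t))^2}=v(s)h\,(1+O(\sqrt\vare)).$$
Since $v$ is continuous and positive on $F$, this proves \eqref{eq:metric} and the Lipschitz property.

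Finally, split $E$ into finitely many Borel pieces of small diameter. Their images are disjoint Borel sets, and on each piece $\gamma$ multiplies distances by $(1+o(1))v(t)$, for any $t$ in the piece. Letting the diameters tend to zero gives the formula for $\Hm(\gamma(E))$.
\end{proof}

\section{The length formula}\label{section:length}
Proposition \ref{prop:good} gives the exact length traced during good times. Two things remain to be shown: a set of times of positive measure with $v=\infty$ traces infinite length, and no length is traced during the remaining null set of times when $v$ is integrable. For both, estimates up to a constant suffice.

\subsection{Lower bound}
\begin{proposition}\label{prop:lower}
For every Borel set $E\subset(0,T]$, we have $\int_Ev\,dt\le C\,\Hm(\Gamma_E)$.
\end{proposition}
\begin{proof}
For a loop $\ell\subset\H$, let $\tau(\ell)=\min_{x\in\ell}\tau_x$, so that $\ell\subset H_t$ if and only if $\tau(\ell)>t$. Fix $b\le T$ and $z\in H_b$. By \eqref{eq:loops}, $\lambda_z(s<\tau(\ell)\le t)=\log(\Upsilon_s(z)/\Upsilon_t(z))$ for $0\le s<t\le b$. In view of \eqref{eq:integrated}, this means that
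\begin{equation}\label{eq:looptime}
\lambda_z(\tau(\ell)\in E')=\int_{E'}4P_t(z)^2dt
\end{equation}
for all Borel sets $E'\subset(0,b]$. A loop through $z$ with $\tau(\ell)=t\le b$ meets both $H_t$ and its complement. It therefore contains a point $x\in\partial H_t$, and $\tau_x=t$. If $t\in E'$, then $x\in\Gamma_{E'}$.

Let $B$ be a closed disk with center $x_0$ and radius $r$, and suppose that $d=|z-x_0|\ge100r$. We claim that
\begin{equation}\label{eq:ball}
\lambda_z\big(\text{there is }x\in\ell\cap B\cap\Gamma\text{ with }\tau_x=\tau(\ell)\le b\big)\le Cr/d.
\end{equation}
Let $J$ be the interval of times $s\le b$ for which $\C\setminus H_s$ meets $B(x_0,2r)$. By Lemma \ref{lemma:hit}, every loop in \eqref{eq:ball} lies in $H_s$ for some $s\in J$. The events $\{\ell\subset H_s,\ \ell\cap B\neq\varnothing\}$ are monotone in $s$, so it suffices to bound each of them by $Cr/d$.

We use \eqref{eq:loops} with $D=H_s$ and $D'=H_s\setminus B$. The complement of $H_s$ is connected and unbounded. By the Beurling estimate, a Brownian motion from $z$ reaches $B$ before leaving $H_s$ with probability at most $C(r/d)^{1/2}$. If $w\in B\cap H_s$, then $\Upsilon_s(w)\le6r$ by \eqref{eq:koebe}. By \eqref{eq:twopoint}, the hyperbolic distance $\Delta$ from $w$ to $z$ in $H_s$ satisfies $e^{-2\Delta}\le3r/|z-w|\le4r/d$. Hence $G_{H_s}(w,z)=\log\coth(\Delta/2)\le C(r/d)^{1/2}$, and \eqref{eq:ball} follows.

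Every point of $\Gamma_{E'}$ is at distance at least $\Upsilon_b(z)/2$ from $z$. Covering $\Gamma_{E'}$ by small disks centered on it, and combining \eqref{eq:looptime} with \eqref{eq:ball}, we obtain
\begin{equation}\label{eq:local}
\Upsilon_b(z)\int_{E'}4P_t(z)^2dt\le C\,\Hm(\Gamma_{E'}).
\end{equation}

Now fix $y>0$. For $z=f_b(iy)$ we have $v_y(b)=2\Upsilon_b(z)P_b(z)^2$. By uniform continuity, we can partition $(0,T]$ into finitely many intervals $(a,b]$ such that $v_y(t)\le4\Upsilon_b(z)P_t(z)^2$ on $(a,b]$, with $z=f_b(iy)$. Apply \eqref{eq:local} to the sets $E'=E\cap(a,b]$ and sum. The sets $\Gamma_{E'}$ are disjoint, so $\int_Ev_y\,dt\le C\,\Hm(\Gamma_E)$. Monotone convergence as $y\to0+$ finishes the proof.
\end{proof}

\subsection{Upper bound}
\begin{proposition}\label{prop:upper}
Suppose $\int_a^bv\,dt<\infty$, and let $F\subset(a,b]$ be a good set. Then
$$\Hm\big(\Gamma_{(a,b]}\setminus\gamma(F)\big)\le136\int_{(a,b]\setminus F}v\,dt.$$
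\end{proposition}
\begin{proof}
For $R>0$, let $Q_R$ be the set of $x\in\Gamma_{(a,b]}$ with $\Upsilon_a(x)\ge R$ and $\dist(x,\gamma(F))\ge R$. These sets are bounded. Since $\gamma(F)$ is compact, they increase to $\Gamma_{(a,b]}\setminus\gamma(F)$ as $R\to0+$. So it suffices to estimate $\Hm(Q_R)$.

Let $r<R$, and let $x_1,\dots,x_N$ be a maximal subset of $Q_R$ with mutual distances at least $r$. Let $J(t)$ be the set of indices $j$ with $t<\tau_{x_j}$ and $\Upsilon_t(x_j)\le r/2$. By Lemma \ref{lemma:hit}, each $\Upsilon_t(x_j)$ decreases from a value at least $R$ to zero during $[a,b]$. By \eqref{eq:integrated},
\begin{equation}\label{eq:count}
\frac{Nr}{2}=\int_a^b\sum_{j\in J(t)}4\Upsilon_t(x_j)P_t(x_j)^2\,dt.
\end{equation}
Fix $t$ with $v(t)<\infty$. The disks $B(x_j,\Upsilon_t(x_j)/2)$, $j\in J(t)$, have radii at most $r/4$ and are disjoint. At most one index satisfies $|x_j-\gamma(t)|<r/2$, and by \eqref{eq:tipkoebe} it contributes at most $2v(t)$ to the sum. The other disks lie in $\{|z-\gamma(t)|>r/4\}$, so by Lemma \ref{lemma:area} they contribute at most $2r\cdot16v(t)/r$. Thus the sum is at most $34v(t)$.

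If $t\in F$, then all the disks lie in $\{|z-\gamma(t)|>R/2\}$, and Lemma \ref{lemma:area} bounds the sum by $16rv(t)/R$. Inserting both bounds into \eqref{eq:count} gives
$$2Nr\le136\int_{(a,b]\setminus F}v\,dt+\frac{64r}{R}\int_Fv\,dt.$$
The $N$ disks $B(x_j,r)$ cover $Q_R$. Letting $r\to0+$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:length}}
The statement about \eqref{eq:attip} follows from Lemma \ref{lemma:regular} and Proposition \ref{prop:threesets}. If $\int_a^bv\,dt=\infty$, then \eqref{eq:length} follows from Proposition \ref{prop:lower}. Otherwise, there are increasing good sets $F_n\subset(a,b]$ whose union has full measure in $(a,b]$. By Propositions \ref{prop:good} and \ref{prop:upper},
$$\int_{F_n}v\,dt\le\Hm(\Gamma_{(a,b]})\le\int_{F_n}v\,dt+136\int_{(a,b]\setminus F_n}v\,dt.$$
Letting $n\to\infty$ proves \eqref{eq:length}.\qed

\subsection{Proof of Theorem \ref{thm:slit}}
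By monotone convergence, the supremum in (ii) equals $\int_0^Tv\,dt$. If $W$ generates a rectifiable slit, this is its length by Theorem \ref{thm:length}. Moreover, $g_s(\gamma((s,T]))$ is then a slit attached to $\R$ at $W_s$ only, which gives (i).

Conversely, assume (i) and (ii). By Theorem \ref{thm:length}, the continuum $\partial H_s\cup\{\infty\}$ has finite spherical length for each $s$. A continuum of finite length is locally connected, so $f_s$ extends continuously to $\overline\H$ by Carath\'eodory's theorem \cite[Theorem 2.1]{P92}. In particular, $\gamma(s)=f_s(0)$ exists for all $s$.

Fix $s<t$, and let $\varphi=f_s^{-1}\circ f_t$. Then $\varphi(\H)$ is the domain at time $t-s$ of the chain driven by $W_{s+\cdot}-W_s$. By (i), the flow of this chain is defined and continuous up to time $t-s$ near every non-zero real point. Hence
$$\partial\varphi(\H)=\R\cup K,\qquad K=(\partial\varphi(\H)\cap\H)\cup\{0\},$$
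and $K$ is compact. The closed sets $K$ and $\R\cup\{\infty\}$ meet in a single point and have connected union, so $K$ is connected.

Let $p$ be a limit point of $\varphi(iy)$ as $y\to0+$. Then $p\in\partial\varphi(\H)$. It cannot be a non-zero real number, because $\varphi^{-1}$ has a non-zero limit at such points by (i). So $p\in K$, and $\gamma(t)=f_s(p)$. The connected set $f_s(K)$ therefore contains $\gamma(s)$ and $\gamma(t)$, and
\begin{equation}\label{eq:connected}
f_s(K)\subset(\partial H_t\cap H_s)\cup\{\gamma(s)\}\subset\Gamma_{(s,t]}\cup\{\gamma(s)\}.
\end{equation}
It follows that $|\gamma(t)-\gamma(s)|\le\Hm(f_s(K))\le\int_s^tv\,du$. Thus $W$ generates a rectifiable curve.

Since the domains $H_t$ are strictly decreasing, $\gamma$ is not constant on any interval. Given $s<t$, choose $s'\in(s,t)$ with $\gamma(s')\ne\gamma(t)$. By \eqref{eq:connected}, applied to $s'$ and $t$, we have $\gamma(t)\in H_{s'}\subset\H\setminus\gamma([0,s])$. So $\gamma$ is a slit.\qed

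\section{Tangents}\label{section:tangents}
\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The first assertion is contained in Proposition \ref{prop:threesets}.

(a) Let $\A_0\subset\A$ be an increasing union of good sets that has full measure in $\A$. The claims about $\A_0$ follow from Proposition \ref{prop:good}.

Let $F$ be one of these good sets, and extend $\gamma|_F$ to a Lipschitz function on $\R$. Almost every $t\in F$ is a density point of $F$ at which the extension has a derivative $p$. By \eqref{eq:metric}, $|p|=v(t)>0$. Fix such a $t$, and let $s_n\to t-$ be any sequence. Since $\tau_{\gamma(t)}=t$, the numbers $y_n=|\gamma(s_n)-\gamma(t)|^{1/2}$ are positive, and they tend to zero.

By Lemma \ref{lemma:blowup} with $t_n=t$, we have $\Phi_n\to cw^2$ along a subsequence. By Hurwitz's theorem, every compact subset of $\C\setminus c[0,\infty)$ is eventually contained in $\Phi_n(\H)=(H_t-\gamma(t))/y_n^2$. The arc $\gamma([0,t])$ is disjoint from $H_t$. So, for any $u_n\le t$, all limit points of $(\gamma(u_n)-\gamma(t))/y_n^2$ along this subsequence lie on the ray $c[0,\infty)$.

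By density, we can choose $u_n\in F$ with $(t-u_n)/y_n^2\to1$. This shows that the ray passes through $-p$. Choosing $u_n=s_n$ instead, we find that
$$\frac{\gamma(s_n)-\gamma(t)}{|\gamma(s_n)-\gamma(t)|}\to-\frac{p}{|p|}$$
along the subsequence. The limit does not depend on $(s_n)$, so the tangent exists.

(b) We may assume that $B$ is a Borel set with $\Hm(B)<\infty$. Let $E=\gamma^{-1}(B)\cap(0,T]$. Then $\Gamma_E\subset B$, so $v<\infty$ almost everywhere on $E$ by Proposition \ref{prop:lower}. Hence $E\setminus\A$ is a null set.

Now fix a closed cone $V$ with vertex $0$ and opening less than $\pi$, a number $\delta>0$, and an interval $I$ of length at most $\delta$. Consider the times $t\in I$ with $\gamma([t-\delta,t])\subset\gamma(t)+V$. For any two of them, $\gamma(s)-\gamma(t)\in V\cup(-V)$. Their images therefore lie on a Lipschitz graph over the axis of $V$. By the previous paragraph, almost all of these times belong to $\A$. Countably many choices of $(V,\delta,I)$ account for all cones in the statement.
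\end{proof}

\section{Explicit bounds}\label{section:explicit}
\begin{proof}[Proof of Theorem \ref{thm:explicit}(a)]
Since $\|W\|_{1/2}<4$, the function $W$ generates a slit \cite{L05}. Fix $t$ and $y$. By \eqref{eq:reverse}, $|\xi|$ decreases whenever $|\xi|>|U|$. Hence $|\xi_h|\le\sqrt h/2$ and $|X_h|\le\sqrt h$.

Let $m_h=y^2+4h$. At a time when $Y^2=m/2$, we would have $Y^2\ge2X^2$, and so $(Y^2)'\ge8/3>(m/2)'$. There can be no first such time, so $Y^2>m/2$ on $[0,t]$. Thus \eqref{eq:lyapunov} holds on $[0,t]$, and integrating it gives
$$S_t(f_t(iy))\le16\int_0^t\frac{U_h^2}{m_h^2}\,dh\le M(t).$$
For $h\ge y^2$ we have $|Z|^2\le6h$. Hence \eqref{eq:hardyU} holds with $E=[y^2,t]$ and $L'=3$, which gives $\liminf_{y\to0+}S_t(f_t(iy))\ge M(t)/25$. Since $2t\le(\Im f_t(iy))^2\le y^2+4t$, we conclude that
$$t^{-1/2}e^{M(t)/25}\le v(t)\le\sqrt2\,t^{-1/2}e^{M(t)}.$$
The claim now follows from Theorem \ref{thm:length}.
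\end{proof}

The examples in parts (b) and (c) are lacunary series.

\begin{lemma}\label{lemma:lacunary}
Suppose $W_t=\sum_{j>n}a_j2^{-j/2}\sin(2\pi2^jt)$ on an interval $I$ of length $2^{-n}$, where $(a_j)$ is bounded. Then $\int_IM\,dt\ge2|I|\sum_{j>n}a_j^2$.
\end{lemma}
\begin{proof}
The series has period $|I|/2$. Let $I'$ be the right half of $I$. For $0<h\le|I|/2$, Parseval's identity gives
$$\int_{I'}|W_t-W_{t-h}|^2dt=|I|\sum_{j>n}a_j^22^{-j}\sin^2(\pi2^jh).$$
Divide by $h^2$ and integrate over $h$, using $\sin(\pi2^jh)\ge2^{j+1}h$ for $h\le2^{-j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(b)]
Suppose the integral converges, so that $\omega(0+)=0$. Choose $\delta$ with $\omega(\delta)^2+\int_0^\delta\omega(h)^2dh/h\le1/128$. On every interval of length at most $\delta$, the $1/2$-H\"older norm of $W$ is at most $1/2$, so $W$ generates a slit there. Condition (i) of Theorem \ref{thm:slit} therefore holds on each such interval, and hence on $[0,1]$. For $t\ge\delta$ we have $\vare_t(\delta)\le1/128$, so $v$ is bounded on $[\delta,1]$ by Lemma \ref{lemma:ode}. On $(0,\delta]$ we have $M\le1/128$, so $v(t)\le Ct^{-1/2}$ by the proof of (a). Theorem \ref{thm:slit} now shows that $W$ generates a rectifiable slit.

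Suppose the integral diverges, so that $\sum_j\omega(2^{-j})^2=\infty$. Let
$$W_t=c\sum_{j\ge1}\omega(2^{-j})2^{-j/2}\sin(2\pi2^jt).$$
The assumptions on $\omega$ give $\omega(2^{-j})\le\omega(h)\max(1,(2^jh)^{-1/4})$. With $h=|t-s|$, it follows that
\begin{equation}\label{eq:modulus}
|W_t-W_s|\le c\sum_{j\ge1}\omega(2^{-j})2^{-j/2}\min(2,2\pi2^jh)\le Cc\sqrt h\,\omega(h).
\end{equation}
For small $c>0$, the function $W$ has the required modulus of continuity and $\|W\|_{1/2}\le1/2$. By Lemma \ref{lemma:lacunary}, $\int_0^1M\,dt=\infty$, so the slit has infinite length by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}(c)]
Let $I_n=[1-2^{1-n},1-2^{-n}]$ for $n\ge1$. For $c>0$ and a positive integer $L$, set $W_1=0$ and
$$W_t=c\sum_{j=n+1}^{n+Ln}2^{-j/2}\sin(2\pi2^jt),\qquad t\in I_n.$$
This function vanishes at the endpoints of each $I_n$. The estimate \eqref{eq:modulus}, with $\omega=1$, therefore gives $\|W\|_{1/2}\le Cc$, uniformly in $L$. Fix $c$ so that this is at most $1/2$. By Lemma \ref{lemma:lacunary} and Jensen's inequality,
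$$\int_{I_n}e^{M/25}dt\ge2^{-n}e^{2c^2Ln/25}.$$
Fix $L$ so large that the right-hand side is at least $1$ for all $n$. By (a), the slit generated by $W$ has infinite length.

On $[0,1-2^{-n}]$, the function $W$ is Lipschitz with constant $Ch_n^{-1/2}$, where $h_n=2^{-(L+1)n}$. Splitting the integral that defines $M(t)$ at $t-s=h_n$, we find that $M\le C+\frac14\log(1/h_n)\le CLn$ on $I_n$. Replacing $W$ by $\vare W$ multiplies $M$ by $\vare^2$. By (a), the slit generated by $\vare W$ has length at most $C\sum_n2^{-n}e^{C\vare^2Ln}$, which is finite for small $\vare$.
\end{proof}

\end{document}
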